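\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\dK}{d_{\mathrm{K}}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal rates in the limit theorem\\ for local angles on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

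\begin{abstract}
The angle-variance statistic of D\'iaz, Quiroz and Velasco estimates the dimension $d$ of a manifold from the $k$ nearest neighbors of a point in a sample of size $n$. It is known to have a weighted chi-squared limit when $k$ is of order $\log n$. We prove a Berry--Esseen bound for this limit that holds for all $k$, $n$ and $d\ge2$ with an absolute constant, and we show that its order is optimal. For $d\geq 3$ the limit theorem holds in the range $k=o(n^{2/(d+2)})$, and curvature makes it fail beyond. We also compute the weights, prove the conjectured Gaussian limit as $d\to\infty$ with its exact rate, and show that the estimator needs a number of neighbors linear in $d$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Data recorded as vectors in $\RR^m$ often lie on a submanifold $M$ of much smaller dimension $d$, and most methods that exploit this need $d$ as an input. Estimators of $d$ usually look at the nearest neighbors of a point. Many use the distances to these neighbors, following Levina and Bickel \cite{LB}; for their limit theory see \cite{PY,OBRS}. Others use the angles between the neighbors, alone or together with the distances \cite{Ceruti,TS,HCC}.

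D\'iaz, Quiroz and Velasco \cite{DQV} introduced the statistic $U_{k,n}$, the mean squared deviation from $\pi/2$ of the angles formed at a point $p\in M$ by its $k$ nearest neighbors in a sample of size $n$. Their main result \cite[Theorem 3.6]{DQV} assumes that $M$ is $C^2$, that the density is positive and Lipschitz, and that $k=\lceil C\log n\rceil$. It says that $k(U_{k,n}-\beta_d)$, for an explicit constant $\beta_d$, converges in law to a weighted sum $Q_d$ of centered chi-squared variables. No rate is given. They left the weights undetermined and conjectured that $Q_d$ becomes Gaussian as $d$ grows.

In this article we find the order of the error in that theorem. Let $\kappa$ bound the curvature of $M$, let $L$ be a Lipschitz constant of the log-density, and let $r$ be the radius of a ball around $p$ that contains $3k$ sample points on average. We prove (Theorem \ref{thm:main}) that for $d\ge3$
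\begin{equation}\label{eq:intro}
\sup_x\big|\PP\big(k(U_{k,n}-\beta_d)\le x\big)-\PP(Q_d\le x)\big|\le C\Big(\frac1k+k\delta^2+kd\,\delta^4\Big),\qquad \delta=\Big(\kappa+\frac Ld\Big)r,
\end{equation}
where $C$ is an absolute constant. For $d=2$ the term $k\delta^2$ carries a logarithmic factor. None of the three terms can be improved (Theorem \ref{thm:sharp} and Remark \ref{rem:sphere}). The bound has three consequences.
\begin{enumerate}
\item Under the hypotheses of \cite{DQV}, the limit theorem holds whenever $k\to\infty$ and $k=o(n^{2/(d+2)})$, or $k=o(\sqrt{n/\log n})$ if $d=2$. This is the exact range at every point where the second fundamental form is nonzero and the density is differentiable.
\item The conjecture is true. The distance from the standardized $Q_d$ to the normal law is asymptotic to $2/(3\sqrt{2\pi}\,d)$ (Corollary \ref{cor:gauss}).
\item The dimension estimator of \cite{DQV} needs on the order of $d$ neighbors (Proposition \ref{prop:est}). The bound in \cite{DQV} asks for order $d^2$.
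\end{enumerate}

The closest earlier results concern $U$-statistics in general. For a fixed degenerate kernel and a fixed distribution, Bentkus and G\"otze \cite{BG} proved the rate $O(1/k)$ when at least nine eigenvalues are nonzero. This gives \eqref{eq:intro} for flat uniform data, with a constant that depends on $d$ through the eigenvalues. In our problem the normalized eigenvalues tend to zero with $1/d$, and on a curved manifold the statistic is not degenerate. Without conditions on the eigenvalues, the rate $k^{-1/14}$ is available under third moments \cite{HLDG}, and in that generality one cannot do better than $k^{-1/12}$ \cite{HO}. For exactly uniform directions, $U_{k,n}$ is a Sobolev statistic in the sense of Gin\'e \cite{Gine}. Asymptotic normality of such statistics as $k,d\to\infty$ is studied in \cite{PV,EGV}, and the qualitative part of (2) is in line with those works.

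Our proof uses Lindeberg's replacement method, together with the symmetrization and splitting of characteristic functions from \cite{Gotze,BG}. Two further estimates make it uniform in $d$. One is a second-order stability bound for the kernel (Lemma \ref{lem:stab}). The other is a decay bound for characteristic functions, obtained by integration by parts on the sphere (Lemma \ref{lem:decay}).

Section \ref{sec:2} describes the statistic and computes the weights. Section \ref{sec:3} states and proves the limit theorems, and Section \ref{sec:4} applies them to the estimator.

\section{The angle-variance statistic}\label{sec:2}

\subsection{Definition and notation}
Let $X_1,\dots,X_n$ be an i.i.d.\ sample from a distribution $P$ on $\RR^m$. Take $p=0$, write $\hX=X/|X|$, and relabel the sample so that $X_1,\dots,X_k$ are the $k\geq2$ points nearest to $p$. The statistic is
\[
U_{k,n}=\binom k2^{-1}\sum_{i<j\le k}h(\hX_i,\hX_j),\qquad h(v,v')=f(\ip v{v'}),\qquad f(x)=\arcsin^2x .
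\]
The kernel $h$ is $\pi$-Lipschitz in each variable for the angular distance. Let $d\geq 2$, and let $Z,Z'$ be independent with the uniform law $\mu$ on $S^{d-1}$. Put $\beta_d=\EE h(Z,Z')$ and $\sigma_d^2=\operatorname{Var}h(Z,Z')$. By \cite[Lemma 2.1]{DQV},
\begin{equation}\label{eq:beta}
\beta_d=2\sum_{j\ge0}(d+2j)^{-2}.
\end{equation}
Let $\calA$ be the integral operator on $L^2(\mu)$ with kernel $h-\beta_d$, and let $\lambda_\alpha$ be its nonzero eigenvalues, repeated according to multiplicity. With $\xi_\alpha$ independent standard normal variables, set
\[
Q_d=\sum_\alpha\lambda_\alpha(\xi_\alpha^2-1),\qquad \Delta_{k,n}=\dK\big(k(U_{k,n}-\beta_d),\,Q_d\big),
\]
where $\dK$ is the supremum distance between distribution functions.

The letters $C,c$ denote positive constants that may change from line to line. These constants, and those implied by $O(\cdot)$ and $\asymp$, are absolute unless we indicate otherwise. We use the following standard facts, for $q\geq2$.
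\begin{itemize}
\item[(F1)] $\|\ip vZ\|_q\le C_q|v|/\sqrt d$ for every vector $v$.
\item[(F2)] If $v_1,\dots,v_N$ are independent centered random vectors in a Hilbert space, then $\|\sum v_j\|_q\le C_q\sqrt N\max_j\|v_j\|_q$ (Marcinkiewicz--Zygmund).
\item[(F3)] A polynomial $u$ of degree at most $l$ satisfies $\|u\|_{L^4(\mu)}\le C_l\|u\|_{L^2(\mu)}$, with $C_l$ independent of $d$ (hypercontractivity \cite{Beckner}).
\end{itemize}
Write $x_0=\ip Z{Z'}$ and $s_0=(1-x_0^2)^{1/2}$. The angle $\theta=\arcsin x_0$ has density proportional to $\cos^{d-2}\theta$, so an integration by parts gives
\begin{equation}\label{eq:ibp}
\EE[x_0f'(x_0)]=2\,\EE[\theta\tan\theta]=\frac2{d-2}\qquad(d\ge3).
\end{equation}

\subsection{The spectrum of the kernel on $S^{d-1}$}
Put $a_\alpha=\lambda_\alpha/\sigma_d$, so that $\sum a_\alpha^2=1$, and write $(x)_j=x(x+1)\cdots(x+j-1)$.

\begin{lemma}[\bf The weights]\label{lem:spec}\leavevmode
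\begin{enumerate}
\item The operator $\calA$ vanishes on constants and on spherical harmonics of odd degree. On harmonics of degree $2j\geq2$ it is multiplication by
\[
\lambda^{(2j)}=\frac12\left(\frac{(j-1)!}{(d/2)_j}\right)^2 .
\]
\item We have $\sigma_d\asymp1/d$ and $\max a_\alpha\le C/d$. Moreover, $\sigma_d$ and $\sum a_\alpha^3$ both equal $\sqrt2/d+O(d^{-2})$.
\item For every integer $A\ge1$ and every $s>0$ we have $\prod(1+s^2a_\alpha^2)\ge c_As^{2A}$, where the product runs over the eigenfunctions of degree at most $2A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first statement holds because the kernel is centered and even. From $(1-x^2)f''-xf'=2$ we get $f''(0)=2$ and $f^{(l+2)}(0)=l^2f^{(l)}(0)$ for $l\geq1$. Thus the Taylor series of $f$ has nonnegative coefficients, and it converges uniformly on $[-1,1]$. Apply the formulas of Funk--Hecke and Rodrigues term by term. They give
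\[
\lambda^{(2j)}=\frac{\EE f^{(2j)}(y)}{4^j(d/2)_{2j}},
\]
where $y$ is a coordinate of a uniform point of $S^{d+4j-1}$. Now $\EE y^{2i}=(1/2)_i/(d/2+2j)_i$ and $f^{(2j+2i)}(0)=4^i(j)_i^2f^{(2j)}(0)$. By Gauss's summation of ${}_2F_1$ at $1$,
\[
\EE f^{(2j)}(y)=f^{(2j)}(0)\sum_{i\ge0}\frac{(j)_i^2}{i!\,(d/2+2j)_i}=f^{(2j)}(0)\frac{(d/2)_{2j}}{(d/2)_j^2}.
\]
Finally, $f^{(2j)}(0)=2\cdot4^{j-1}((j-1)!)^2$.

(2) The eigenvalues decrease with $j$. The largest is $2/d^2$, with multiplicity $N_2=(d-1)(d+2)/2$. In degrees above two, $f(x)$ and $f(x)-x^2$ give the same eigenvalues. Hence the squares of these eigenvalues add up to at most $\EE(f(x_0)-x_0^2)^2\le C\,\EE x_0^8\le Cd^{-4}$. All the claims follow.

(3) Let $a=\max a_\alpha$, so that $N_2a^2\ge c$. If $N_2\ge A$, Bernoulli's inequality gives $(1+s^2a^2)^{N_2}\ge(1+s^2N_2a^2/A)^A$. Only finitely many $d$ remain, and for each of them the product contains at least $A$ positive eigenvalues.
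\end{proof}

\section{Limit theorems}\label{sec:3}

\subsection{Statement of results}
Let $B_r$ be the open ball of radius $r$ around $p=0$, and let $T$ be the tangent space of $M$ at $p$. We identify the unit sphere of $T$ with $S^{d-1}$. We assume the following, for some $r_0>0$ and $\kappa,L\ge0$.
\begin{itemize}
\item[(A1)] Inside $B_{r_0}$, the manifold $M$ is the graph of a $C^1$ map $F:T\cap B_{r_0}\to T^\perp$ with $F(0)=0$, $DF(0)=0$ and $\|DF(z)-DF(z')\|_{\rm op}\le\kappa|z-z'|$.
\item[(A2)] Inside $B_{r_0}$, the law $P$ is carried by $M$ and has a positive density $g$ with respect to volume. As a function of the coordinate $z\in T$, $\log g$ is $L$-Lipschitz.
\end{itemize}
Both conditions follow from the hypotheses of \cite{DQV}. Our first step replaces the coupling in total variation used there by a coupling at small distance.

\begin{lemma}[\bf Coupling of directions]\label{lem:coup}
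Let $r<r_0$ and $\kappa r\le1$, and let $X$ have law $P(\,\cdot\mid B_r)$. Then $\hX$ can be coupled with $Z\sim\mu$ so that the angle between them is at most $C(\kappa+L/d)r$ almost surely.
\end{lemma}

The next two results concern any random pair $\omega=(\hX,Z)$ of unit vectors in $\RR^m$ such that $Z\sim\mu$ and the angle between $\hX$ and $Z$ is at most $\delta$. Define $\gamma=\gamma(\delta)\geq0$ by $\gamma(0)=0$ and
\[
\gamma^2=\begin{cases}\delta^2+d\,\delta^4&\text{if }d\ge3,\\ \delta^2\log(2+1/\delta)&\text{if }d=2.\end{cases}
\]
This function is increasing, and $\gamma(2\delta)\le4\gamma(\delta)$.

\begin{lemma}[\bf Stability of the kernel]\label{lem:stab}
Let $(\hX',Z')$ be an independent copy of $\omega$.
\begin{enumerate}
\item If $\gamma\le1$, then $\|h(\hX,\hX')-h(Z,Z')\|_q\le C_q\gamma/d$ for every $q\geq2$.
\item $|\EE h(\hX,\hX')-\beta_d|\le C\gamma^2/d$.
\end{enumerate}
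\end{lemma}

Let $\omega_1,\dots,\omega_k$ be independent copies of $\omega$, and put
\[
W=\frac{2}{(k-1)\sigma_d}\sum_{i<j}\big(h(\hX_i,\hX_j)-\beta_d\big),\qquad b=\EE W,\qquad Q=\frac{Q_d}{\sigma_d},\qquad\eta=\frac1k+k\gamma^2 .
\]
Let $W_0$ be defined like $W$, with $Z_i$ in place of $\hX_i$. Let $\varphi,\varphi_0,\psi$ be the characteristic functions of $W,W_0,Q$. Note that $2\gamma\le\eta$, and that $|b|\le Ck\gamma^2$ by Lemma \ref{lem:stab}.

\begin{proposition}[\bf Nearly uniform directions]\label{prop:fourier}
There is an absolute constant $\eta_0>0$ such that, if $\eta\le\eta_0$ and $|t|\le1/\eta$, then
\begin{align}
|\varphi_0(t)-\psi(t)|&\le Ck^{-1}t^2(1+|t|)^{-6},\label{eq:f1}\\
|e^{-\ii tb}\varphi(t)-\varphi_0(t)|&\le C(\gamma+k\gamma^2)\,t^2(1+|t|)^{-8}.\label{eq:f2}
\end{align}
For all $k\ge2$ and all $\delta$ we have $\dK(W,Q)\le C\eta$, and
\begin{equation}\label{eq:f3}
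\varphi_0(t)-\psi(t)=-\frac{t^2}{k-1}+O\Big(\frac{|t|^3}k\Big)\qquad(|t|\le1).
\end{equation}
\end{proposition}

These results combine into the main theorem.

\begin{theorem}[\bf Berry--Esseen bound for angle-variance]\label{thm:main}
Assume {\rm(A1)} and {\rm(A2)}, and let $d,k\ge2$. Let $r<r_0$ satisfy $nP(B_r)\ge3k$, and put $\gamma=\gamma\big((\kappa+L/d)r\big)$. Then, with an absolute constant $C$,
\[
\Delta_{k,n}\le C\Big(\frac1k+k\gamma^2\Big)\qquad\text{and}\qquad|\EE U_{k,n}-\beta_d|\le C\Big(\frac{\gamma^2}d+e^{-2k/3}\Big).
\]
\end{theorem}

For a fixed $P$ and $k=o(n)$ one can take $r$ of order $(k/n)^{1/d}$. This gives the ranges of $k$ announced in the introduction. To show that they cannot be extended, let $\nu_d$ be the volume of the unit ball of $\RR^d$, and put $r_n=\big(k/(n\,g(p)\nu_d)\big)^{1/d}$. When $F$ is $C^2$, let $\II=D^2F(0)$ be the second fundamental form and $\mathcal S=\int|\II(u,u)|^2d\mu(u)$. Define
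\[
\zeta(r)=r^2,\quad\calB=\frac{d\,\mathcal S}{2(d^2-4)}\quad\text{if }d\ge3,\qquad\qquad
\zeta(r)=r^2\log\frac1r,\quad\calB=\frac{\mathcal S}4\quad\text{if }d=2,
\]
and write $\zeta_n=\zeta(r_n)$.

\begin{theorem}[\bf Exact order of the error]\label{thm:sharp}\leavevmode
\begin{enumerate}
\item If $P$ is uniform on a ball of $T$ centered at $p$, then $\Delta_{k,n}\asymp1/k$ for all $d\ge2$ and $2\le k\le n$.
\item Fix $P$ satisfying {\rm(A1)} and {\rm(A2)}, with $F$ of class $C^2$ and $g$ differentiable at $p$. Let $k\to\infty$ and $k/n\to0$. If $k\zeta_n\to a<\infty$, then $k(U_{k,n}-\beta_d)$ converges in law to $Q_d-a\calB$. If $k\zeta_n\to\infty$, then $(U_{k,n}-\beta_d)/\zeta_n\to-\calB$ in probability.
\item If moreover $\II\ne0$, then for large $n$, with constants depending on $P$,
\[
\Delta_{k,n}\asymp\min\Big\{1,\ \frac1k+k\zeta_n\Big\}.
\]
\end{enumerate}
\end{theorem}

So at a curved point with $d\geq3$, the choice $k=\lceil C\log n\rceil$ has an error of exact order $1/\log n$. The best choice is $k\asymp n^{1/(d+1)}$, and its error has order $n^{-1/(d+1)}$. The case $d=1$ is degenerate, since $h$ is constant on $S^0$.

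Finally, we settle the conjecture of \cite{DQV}. Let $\Phi$ be the standard normal distribution function.

\begin{cor}[\bf Gaussian limit]\label{cor:gauss}
Uniformly in $x$,
\[
\PP\Big(\frac{Q_d}{\sqrt2\,\sigma_d}\le x\Big)=\Phi(x)+\frac2{3d}(1-x^2)\Phi'(x)+O(d^{-2}).
\]
In the setting of Theorem \ref{thm:main}, the same expansion holds with $k(U_{k,n}-\beta_d)$ in place of $Q_d$ and with error $O(d^{-2}+k^{-1}+k\gamma^2)$.
\end{cor}

\subsection{Proofs}

\begin{proof}[\bf Proof of Lemma \ref{lem:coup}]
For $u\in S^{d-1}$ and $0<s\le r$ we have $|F(su)|\le\kappa s^2/2$ and $\|DF(su)\|_{\rm op}\le\kappa s$. Hence the function $s^2+|F(su)|^2$ has $s$-derivative at least $s$, and its $u$-gradient has norm at most $\kappa^2s^4$. It equals $r^2$ at a unique $s=\rho(u)\le r$, and $|\nabla\log\rho|\le\kappa^2r^2$.

Write $X=z+F(z)$ with $z=t\rho(u)u$ and $0<t<1$. With respect to $d\,t^{d-1}dt\,d\mu(u)$, the density of $(t,u)$ is proportional to
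\begin{equation}\label{eq:dens}
\rho(u)^d\,(g\cdot\Jac)\big(t\rho(u)u\big),\qquad\Jac=\det(I+DF^{\top}DF)^{1/2}.
\end{equation}
The singular values of $DF$ are $\kappa$-Lipschitz and at most $\kappa r$, so $\log\Jac$ is $d\kappa^2r$-Lipschitz. The map $u\mapsto t\rho(u)u$ is $2r$-Lipschitz. Thus the logarithm of \eqref{eq:dens} is Lipschitz in $u$ with constant $L_1=2Lr+3d\kappa^2r^2$. The same is then true of $\log w$, where $w$ is the marginal density of $u$. The angle between $\hX$ and $u$ is at most $\kappa r/2$, so it suffices to couple $u$ and $Z$ at distance at most $CL_1/d$.

For $d\ge3$ we use transport along the heat flow, as in \cite{KM,FMS}; see \cite{KMP} for the Euclidean analogue of the resulting bound. Let $w_\tau=e^{\tau\Delta}w$. The sphere has Ricci curvature $d-2$, so the gradient estimate of Bakry and \'Emery \cite[Section 3.2]{BGL} gives
\[
|\nabla w_\tau|\le e^{-(d-2)\tau}e^{\tau\Delta}|\nabla w|\le L_1e^{-(d-2)\tau}w_\tau .
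\]
The flow of the field $-\nabla\log w_\tau$ carries $w_\varepsilon\mu$ to $w_{1/\varepsilon}\mu$, and it moves each point by at most $L_1/(d-2)$. A weak limit of these couplings as $\varepsilon\to0$ has the required property.

For $d=2$ we may assume $L_1\le1$. Then $|w-1|\le CL_1$, and the monotone coupling on $[0,2\pi)$ moves points by at most $CL_1$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:stab}]
If $\delta>1/20$, then $\gamma^2/d\ge c$ and both claims are trivial. So let $\delta\le1/20$. Put $e=\hX-Z$ and $x=\ip\hX{\hX'}$.

(1) Since $x-x_0=\ip e{Z'}+\ip Z{e'}+\ip e{e'}$, (F1) gives
\[
\|x-x_0\|_{2q}\le C_q(\delta/\sqrt d+\delta^2)\le C_q\gamma/\sqrt d.
\]
If $|x_0|\le1/2$, then $|f(x)-f(x_0)|\le C(|x_0|+|x-x_0|)|x-x_0|$. Otherwise $|f(x)-f(x_0)|\le2\pi\delta\le8\pi\delta x_0^2$. Now apply H\"older's inequality and (F1).

(2) Let $\mathcal E=\delta^2x_0^2/(s_0+\delta)$. Then $\EE\mathcal E\le C\gamma^2/d$, by \eqref{eq:ibp} if $d\ge3$ and by direct integration if $d=2$. Also $\mathcal E\geq c\delta$ when $s_0\le4\delta$. For a function $\phi$ write
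\[
\Box\phi=\phi(\ip\hX{\hX'})-\phi(\ip\hX{Z'})-\phi(\ip Z{\hX'})+\phi(\ip Z{Z'}).
\]
With $f_2(x)=x^2$ and $f_4=f-f_2$, we have
\[
\EE f(x)-\beta_d=2\big(\EE h(\hX,Z')-\beta_d\big)+\EE\Box f_2+\EE\Box f_4 .
\]
We bound the three terms in turn.

Given $\hX$, the variable $\ip\hX{Z'}$ has the law of $x_0\cos\alpha$ for some $0\le\alpha\le\delta$. By the convexity of $f$ and the Lipschitz property of $h$,
\[
0\le f(x_0)-f(x_0\cos\alpha)\le\min\{\delta^2x_0f'(x_0),\pi\delta\}\le C\mathcal E.
\]

The second term is the squared Hilbert--Schmidt norm of $\EE[eZ^\top+Ze^\top+ee^\top]$. The coordinates of $\sqrt d\,Z$ in $T$ are orthonormal in $L^2$, so Bessel's inequality gives $\|\EE eZ^\top\|_{\rm HS}\le\delta/\sqrt d$. Hence $\EE\Box f_2\le(2\delta/\sqrt d+\delta^2)^2\le C\gamma^2/d$.

For the third term, if $s_0\le4\delta$ then $|\Box f_4|\le C\delta\le C\mathcal E$. If $s_0>4\delta$, join $Z$ to $\hX$ and $Z'$ to $\hX'$ by geodesics $v(s)$ and $v'(t)$, with $0\le s,t\le1$ and speeds at most $\delta$. Let $y=\ip v{v'}$. Then $\sqrt{1-y^2}\ge s_0/2$ and $|y|\le|x_0|+2\delta$. Since $\dot v\perp v$, we have $|\ip{\dot v}{v'}|\le\delta\sqrt{1-y^2}$, and likewise for $\ip v{\dot v'}$. Moreover $|f_4'(y)|\le Cy^2(1-y^2)^{-1/2}$ and $|f_4''(y)|\le Cy^2(1-y^2)^{-3/2}$. Therefore
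\[
|\partial_s\partial_tf_4(y)|=\big|f_4'(y)\ip{\dot v}{\dot v'}+f_4''(y)\ip{\dot v}{v'}\ip v{\dot v'}\big|\le C\delta^2\,\frac{x_0^2+\delta^2}{s_0}\le C(\mathcal E+\delta^4),
\]
where the last step uses $1/s_0\le1+x_0^2/s_0$. Integrating in $s$ and $t$ gives $|\EE\Box f_4|\le C\gamma^2/d$.
\end{proof}

Proposition \ref{prop:fourier} needs some notation and two lemmas. Put $H=(h-\beta_d)/\sigma_d$. By (F1), $\|H(Z,Z')\|_q\le C_q$. Consider the Hoeffding decomposition
\[
\frac{h(\hX,\hX')-h(Z,Z')}{\sigma_d}=\frac bk+D_1(\omega)+D_1(\omega')+D_2(\omega,\omega'),
\]
in which $D_1$ is centered and $D_2$ is centered in each variable. It gives
\begin{equation}\label{eq:hoef}
W=W_0+b+\Lambda+\Gamma,\qquad\Lambda=2\sum_iD_1(\omega_i),\qquad\Gamma=\frac2{k-1}\sum_{i<j}D_2(\omega_i,\omega_j).
\end{equation}
If $\gamma\le1$, Lemma \ref{lem:stab} shows that $\|D_1\|_q+\|D_2\|_q\le C_q\gamma$. In particular $\|\Gamma\|_2\le C\gamma$.

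Let $e_\alpha$ be real orthonormal eigenfunctions of $\calA$. By Mercer's theorem, $Y_i=(\sqrt{a_\alpha}\,e_\alpha(Z_i))_\alpha$ lies in $\ell^2$, and $\ip{Y_i}{Y_j}=H(Z_i,Z_j)$. Let $G_i=(\sqrt{a_\alpha}\,\xi_{i\alpha})_\alpha$, where the $\xi_{i\alpha}$ are standard normal and independent of everything else. The vectors $Y_i$ and $G_i$ are centered and have the same covariance. If each $y_i$ is either $Y_i$ or $G_i$, then $\|\ip{y_i}{y_j}\|_q\le C_q$ for $i\ne j$. Indeed, $\ip{Y_i}{G_j}$ is standard normal, and $\ip{G_i}{G_j}=\sum a_\alpha\xi_{i\alpha}\xi_{j\alpha}$.

Until the proof of Proposition \ref{prop:fourier} we assume that $\eta\le\eta_0$, so that $k$ is large, and that $|t|\le1/\eta$. Thus
\begin{equation}\label{eq:range}
|t|\le k,\qquad k\gamma^2|t|\le1 .
\end{equation}
Write $\vartheta(t)=(1+|t|)^{-10}$.

\begin{lemma}[\bf Decay]\label{lem:decay}
Let $I,J$ be disjoint sets of $N\ge k/50$ indices each. Suppose that either $\upsilon_i=\omega_i$ and $K=H+sD_2$ with $0\le s\le1$, or $\upsilon_i=G_i$ and $K$ is the inner product. Then, for all real functions $A$ of $(\upsilon_i)_{i\in I}$ and $A'$ of $(\upsilon_j)_{j\in J}$,
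\[
\Big|\EE\exp\ii\Big(\frac{2t}{k-1}\sum_{i\in I,\,j\in J}K(\upsilon_i,\upsilon_j)+A+A'\Big)\Big|\le C\vartheta(t).
\]
\end{lemma}

\begin{proof}
We may assume that $|t|$ exceeds a large absolute constant. Put $\tau=2t/(k-1)$, and let primes denote independent copies. Two applications of the Cauchy--Schwarz inequality remove $A$ and $A'$. They bound the fourth power of the left side by
\begin{equation}\label{eq:box}
\EE\exp\Big(\ii\tau\sum_{i\in I}\big(w(\upsilon_i)-w(\upsilon_i')\big)\Big),\qquad w(\cdot)=\sum_{j\in J}\big(K(\cdot,\upsilon_j)-K(\cdot,\upsilon_j')\big).
\end{equation}
We must show that this is at most $C|t|^{-40}$. In the Gaussian case it equals $\prod(1+4N^2\tau^2a_\alpha^2)^{-1/2}$, and Lemma \ref{lem:spec}(3) applies.

In the other case, for fixed $w$, let $\sd(w)$ be the standard deviation of $e^{\ii\tau w(\omega)}$. Then \eqref{eq:box} equals $\EE(1-\sd(w)^2)^N$. Let $w_0$ be defined like $w$, with $K=H$. It is a Lipschitz function on $S^{d-1}$. Let $\bar w$ be its projection on the harmonics of degree at most $640$. Norms of these functions are taken in their argument. Put $\varepsilon=|t|^{-1/8}$.

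\smallskip\noindent\emph{Step 1. Outside an event of probability $C\varepsilon^{320}=C|t|^{-40}$,}
\begin{equation}\label{eq:good}
\|w-w_0\|_2\le\gamma\sqrt N/\varepsilon,\qquad\|\nabla w_0\|_4\le\sqrt{dN}/\varepsilon,\qquad\|\bar w\|_2\ge\varepsilon\sqrt N .
\end{equation}
The first two inequalities follow from (F2) and Markov's inequality with $q=320$. Here we use $\|D_2\|_q\le C_q\gamma$, and $|\nabla_zH(z,z')|\le Cd\,|\ip z{z'}|$ together with (F1).

For the third, consider the random polynomial $\Upsilon=\sum a_\alpha\xi_\alpha e_\alpha$, summed over degrees at most $640$. Let $V=\|\Upsilon\|_2^2=\sum a_\alpha^2\xi_\alpha^2$ and $\varrho=1/(\varepsilon\sqrt N)$. Computing the characteristic function of $\sum_{j\in J}(\Upsilon(Z_j)-\Upsilon(Z_j'))$ in two ways gives
\[
\EE\exp\big(-\varrho^2\|\bar w\|_2^2/2\big)=\EE\Big|\int e^{\ii\varrho\Upsilon}d\mu\Big|^{2N}.
\]
By (F3), $|\int e^{\ii\varrho\Upsilon}d\mu|^2\le1-\varrho^2V+C\varrho^4V^2$. This is at most $e^{-\varrho^2V/2}$ when $\varrho^2V\le c$. Hence
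\[
e^{-1/2}\,\PP\big(\|\bar w\|_2<\varepsilon\sqrt N\big)\le\prod\big(1+a_\alpha^2/\varepsilon^2\big)^{-1/2}+\PP(V>c\,\varepsilon^2N).
\]
The product is at most $C\varepsilon^{320}$ by Lemma \ref{lem:spec}(3). So is the last term, since $\|V\|_q\le C_q$ and $\varepsilon^2N\ge|t|^{3/4}/50$.

\smallskip\noindent\emph{Step 2. If \eqref{eq:good} holds, then $\sd(w_0)\ge c\,\varepsilon^2\min\{y,1\}$, where $y=|\tau|\sqrt N\asymp|t|/\sqrt k$.}
Let $u=e^{\ii\tau w_0}$ and $u_0=\int u\,d\mu$. We may assume $\sd(w_0)\le1/2$, so that $|u_0|\ge1/2$. Integration by parts gives
\[
\ii\tau\int u\,\ip{\nabla w_0}{\nabla\bar w}\,d\mu=-\int(u-u_0)\,\Delta\bar w\,d\mu .
\]
Write $u=u_0+(u-u_0)$ on the left, and use $\int\ip{\nabla w_0}{\nabla\bar w}\,d\mu=\|\nabla\bar w\|_2^2$. We get
\[
\tfrac12|\tau|\,\|\nabla\bar w\|_2^2\le\sd(w_0)\big(\|\Delta\bar w\|_2+|\tau|\,\|\nabla w_0\|_4\|\nabla\bar w\|_4\big).
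\]
On degrees $2\le l\le640$, the eigenvalues $l(l+d-2)$ of $-\Delta$ are comparable to $d$. Thus $\|\nabla\bar w\|_2^2\asymp d\|\bar w\|_2^2$ and $\|\Delta\bar w\|_2\le Cd\|\bar w\|_2$. Applying (F3) to the Cartesian components of $\nabla\bar w$ gives $\|\nabla\bar w\|_4\le C\sqrt d\,\|\bar w\|_2$. Therefore
\[
\sd(w_0)\ge\frac{c\,|\tau|\,\|\bar w\|_2}{1+|\tau|\,\|\nabla w_0\|_4/\sqrt d}\ge\frac{c\,y\,\varepsilon}{1+y/\varepsilon},
\]
which proves the claim.

\smallskip\noindent\emph{Step 3. Conclusion.}
If \eqref{eq:good} holds, then $|\sd(w)-\sd(w_0)|\le|\tau|\,\|w-w_0\|_2\le y\gamma/\varepsilon$. By \eqref{eq:range}, $\gamma\max\{y,1\}\le C|t|^{-1/2}$, which is much smaller than $\varepsilon^3$. So the bound of Step 2 also holds for $\sd(w)$, with a smaller $c$. Hence
\[
N\sd(w)^2\ge c\,\varepsilon^4\min\{t^2,k\}\ge c|t|^{1/2},
\]
and \eqref{eq:box} is at most $C|t|^{-40}+\exp(-c|t|^{1/2})$.
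\end{proof}

We apply this lemma to phases $\Xi$ of two kinds:
\begin{itemize}
\item[(I)] $\Xi=W_0+s'\Lambda+s\Gamma$, with $s,s'\in[0,1]$;
\item[(II)] $\Xi=\frac2{k-1}\sum_{i<j}s_is_j\ip{y_i}{y_j}$, where each $y_i$ is $Y_i$ or $G_i$, each $s_i$ lies in $[-1,1]$, and $|s_i|=1$ with at most two exceptions.
\end{itemize}
Split $\{1,\dots,k\}$ into eight blocks, each of size at least $\lfloor k/8\rfloor$. Suppose that a random variable $\Pi$ does not depend on the variables $(\omega_i,G_i)$ of some block, except for at most two of its indices. Then
\begin{equation}\label{eq:block}
|\EE[\Pi e^{\ii t\Xi}]|\le C\vartheta(t)\,\EE|\Pi|.
\end{equation}
To see this, discard the exceptional indices from that block. In case (II), each remaining $s_iy_i$ is $Y_i$, $-Y_i$ or a Gaussian vector, and we keep only the most frequent type. Among the indices that are left, choose disjoint sets $I,J$ of size $\lceil k/50\rceil$. Then condition on all other variables and apply Lemma \ref{lem:decay}.

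Call $V=\sum_jv_j$ a \emph{linear form} if each $v_j$ depends only on the variables with index $j$ and on those with two fixed indices. Split each form into its eight partial sums over the blocks. A product of at most six partial sums misses a block. So for $l\le6$ linear forms with the same fixed indices, \eqref{eq:block} and H\"older's inequality give
\begin{equation}\label{eq:forms}
|\EE[V_1\cdots V_l\,e^{\ii t\Xi}]|\le C\vartheta(t)\,[V_1]\cdots[V_l],
\end{equation}
where $[V]$ is the largest $L^6$ norm of a partial sum of $V$. By (F2), $[\Lambda]\le C\sqrt k\,\gamma$. For a phase of kind (II), (F2) applied conditionally on $y_j$ gives $[\partial\Xi/\partial s_j]\le Ck^{-1/2}$.

\begin{lemma}[\bf Odd moments]\label{lem:odd}
Let $\Xi_i$ be a phase of kind {\rm(II)} with $s_i=0$ and all other $s_j=1$, and let $V_i=\frac2{k-1}\sum_{j\ne i}\ip{y_i}{y_j}$. Then
\[
|\EE[V_i^3e^{\ii t\Xi_i}]|\le Ck^{-2}(1+|t|)^{-7},\qquad|\EE[\Lambda e^{\ii tW_0}]|\le C\gamma\,t^2(1+|t|)^{-9}.
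\]
\end{lemma}

\begin{proof}
Both expectations are values at $\mathbf s=\mathbf 1$ of a function
\[
\Psi(\mathbf s)=\EE\Big[\Big(\sum_js_jv_j\Big)^le^{\ii t\Xi(\mathbf s)}\Big],
\]
where $\Xi(\mathbf s)$ is of kind (II) and $\|v_j\|_6\le C\varepsilon$. In the first case the index $i$ is omitted, $l=3$, $v_j=\frac2{k-1}\ip{y_i}{y_j}$ and $\varepsilon=1/k$. In the second, $l=1$, $y_j=Y_j$, $v_j=2D_1(\omega_j)$ and $\varepsilon=\gamma$.

Since $l$ is odd, $\Psi(-\mathbf1)=-\Psi(\mathbf1)$. We change the signs one at a time. Given the variables with indices other than $j$, both $v_j$ and $\partial_j\Xi$ are centered. So $\partial_j\Psi=0$ at $s_j=0$. By Taylor's formula, changing the $j$-th sign changes $\Psi$ by at most $\sup_{|s_j|\le1}|\partial_j^3\Psi|$. This derivative is a combination, with bounded coefficients, of the terms
\[
\EE\Big[\Big(\sum_{j'}s_{j'}v_{j'}\Big)^{l-q}v_j^{\,q}\,(\ii t\,\partial_j\Xi)^{3-q}e^{\ii t\Xi}\Big],\qquad0\le q\le l .
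\]
By \eqref{eq:forms} and (F2), such a term is at most $C(\sqrt k\,\varepsilon)^lk^{-3/2}|t|^{3-q}\vartheta(t)$ in absolute value. Summing over $j$ gives both bounds.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:fourier}]
Let $W_G=\frac2{k-1}\sum_{i<j}\ip{G_i}{G_j}$, with characteristic function $\varphi_G$. We pass from $W_0$ to $W_G$ by replacing $Y_i$ by $G_i$, one index at a time. In the notation of Lemma \ref{lem:odd},
\[
\EE e^{\ii t(\Xi_i+V_i)}=\sum_{l=0}^3\frac{(\ii t)^l}{l!}\EE[V_i^le^{\ii t\Xi_i}]+\frac{t^4}6\int_0^1(1-s)^3\,\EE[V_i^4e^{\ii t(\Xi_i+sV_i)}]\,ds .
\]
The terms with $l\le2$ are the same for $y_i=Y_i$ and for $y_i=G_i$. The term with $l=3$ is bounded by Lemma \ref{lem:odd}. The remainder is at most $Ct^4k^{-2}\vartheta(t)$ by \eqref{eq:forms}. Summing over $i$, we obtain
\begin{equation}\label{eq:lind}
|\varphi_0(t)-\varphi_G(t)|\le Ck^{-1}|t|^3(1+|t|)^{-7}.
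\end{equation}

The $k\times k$ matrix with zeros on the diagonal and ones elsewhere has eigenvalues $k-1$ and $-1$, the latter $k-1$ times. So $W_G$ has the law of $Q-Q'$, where $Q'$ is an independent average of $k-1$ independent copies of $Q$. Since $Q'$ is centered with variance $2/(k-1)$, we get $|\varphi_G(t)-\psi(t)|\le|\psi(t)|\,t^2/(k-1)$. By Lemma \ref{lem:spec}(3),
\begin{equation}\label{eq:psi}
|\psi(t)|=\prod(1+4t^2a_\alpha^2)^{-1/4}\le C\vartheta(t)\qquad\text{for all real }t.
\end{equation}
This proves \eqref{eq:f1}. For $|t|\le1$ we have $\EE e^{-\ii tQ'}=1-t^2/(k-1)+O(|t|^3/k)$ and $\psi(t)=1+O(t^2)$. Together with \eqref{eq:lind}, this gives \eqref{eq:f3} when $k\geq1/\eta_0$. For smaller $k$, \eqref{eq:f3} is Taylor's formula, because $\EE W_0^2=2k/(k-1)$ and $\EE Q^2=2$.

To prove \eqref{eq:f2}, we use \eqref{eq:hoef} to write
\[
e^{-\ii tb}\varphi(t)-\varphi_0(t)=\ii t\int_0^1\EE[\Gamma e^{\ii t(W_0+\Lambda+s\Gamma)}]\,ds+\ii t\,\EE[\Lambda e^{\ii tW_0}]-t^2\int_0^1(1-s)\,\EE[\Lambda^2e^{\ii t(W_0+s\Lambda)}]\,ds .
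\]
Split $\Gamma$ according to the blocks of its two indices. Each piece has $L^2$ norm at most $C\gamma$, so by \eqref{eq:block} the first expectation is $O(\gamma\vartheta(t))$. It is also $O(\gamma|t|)$, because $\EE\Gamma=0$ and the phase is bounded in $L^2$. The second expectation is bounded by Lemma \ref{lem:odd}. The third is $O(k\gamma^2\vartheta(t))$ by \eqref{eq:forms}. This proves \eqref{eq:f2}.

By \eqref{eq:psi}, the density of $Q$ is bounded by an absolute constant. If $\eta\le\eta_0$, Esseen's smoothing inequality on $[-1/\eta,1/\eta]$ therefore gives $\dK(W-b,Q)\le C\eta$. Also $\dK(Q+b,Q)\le C|b|\le C\eta$. Hence $\dK(W,Q)\le C\eta$. For $\eta>\eta_0$ this bound is trivial.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Both bounds are trivial if $\kappa r>1$, so let $\kappa r\le1$. Let $R$ be the distance from $p$ to its $(k+1)$-st nearest neighbor. By Chernoff's bound for the binomial law,
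\begin{equation}\label{eq:R}
\PP(R\ge r)\le e^{-2k/3}.
\end{equation}
Given $R=s<r$, the $k$ nearest neighbors, taken in random order, are independent with law $P(\,\cdot\mid B_s)$ \cite{KR}. By Lemma \ref{lem:coup}, the conditional law of $k(U_{k,n}-\beta_d)/\sigma_d$ is then the law of a variable $W$ with $\delta=C(\kappa+L/d)r$. Apply Proposition \ref{prop:fourier} and Lemma \ref{lem:stab}(2), and integrate over $s$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:sharp}]
Fix a smooth probability density $\chi$ supported in $[1/2,1]$. The function $x\mapsto\int\chi(s)e^{\ii t_0sx}ds$ has finite total variation, which does not depend on $t_0>0$. So for every random variable $V$,
\begin{equation}\label{eq:test}
\Big|\int\chi(s)\big(\EE e^{\ii t_0sV}-\psi(t_0s)\big)\,ds\Big|\le C\,\dK(V,Q).
\end{equation}

(1) Here the directions are uniform and independent of the distances, so $\Delta_{k,n}=\dK(W_0,Q)$. The upper bound is Proposition \ref{prop:fourier} with $\delta=0$. The lower bound follows from \eqref{eq:f3} and \eqref{eq:test}, with $t_0$ a small absolute constant.

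(2) In this part and the next, constants may depend on $P$. Let $X,X'$ be independent with law $P(\,\cdot\mid B_r)$. We claim that, as $r\to0$,
\begin{equation}\label{eq:bias}
\EE h(\hX,\hX')-\beta_d=-(\calB+o(1))\,\zeta(r),\qquad\EE[h(\hX,\hX')\mid\hX]-\beta_d=o(r)\ \text{ uniformly}.
\end{equation}
Use the coordinates $(t,u)$ of \eqref{eq:dens}. We have $\rho=r(1+O(r^2))$ and $\Jac=1+O(r^2)$. So the density of $(t,u)$ is $1+rt\ip{\nabla\log g(p)}u+o(r)$, uniformly. In particular, the density of $u$ is $1$ plus a linear function plus a remainder $w=o(r)$. Since $\calA$ annihilates constants and linear functions,
\[
\EE[h(u,u')\mid u]-\beta_d=\calA w(u)=o(r),\qquad\EE h(u,u')-\beta_d=\int w\,\calA w\,d\mu=o(r^2).
\]

It remains to compare $x=\ip\hX{\hX'}$ with $\ip u{u'}$, which we now denote by $x_0$; as before, $s_0=(1-x_0^2)^{1/2}$. With $\bn=\frac t2\II(u,u)$, the vector $\hX$ is the normalization of $u+r\bn+o(r)$, where the last two terms lie in $T^\perp$. Thus, uniformly,
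\[
x-x_0=r^2\Big(\ip\bn{\bn'}-\frac{x_0}2\big(|\bn|^2+|\bn'|^2\big)\Big)+o(r^2).
\]
We use the inequality
\begin{equation}\label{eq:taylor}
|f(x)-f(x_0)-f'(x_0)(x-x_0)|\le C\varepsilon^4s_0^{-3}\qquad\text{if }|x-x_0|\le\varepsilon^2 .
\end{equation}
For $s_0\ge2\varepsilon$ this is Taylor's formula. For $s_0<2\varepsilon$ it holds because $f$ is H\"older continuous of order $1/2$ and $|f'(x_0)|\le\pi/s_0$.

Let $\Omega=\{s_0\ge r\}$. Given $(t,u)$, the complement of $\Omega$ has probability $O(r^{d-1})$, and $f(x)-f(x_0)=O(r)$ on it. Also, given $(t,u)$,
\[
r^2\,\EE[s_0^{-1};\Omega]=O(\zeta(r)),\qquad r^4\,\EE[s_0^{-3};\Omega]=o(\zeta(r)).
\]
Hence the conditional expectation of $|f(x)-f(x_0)|$ is $O(\zeta(r))$, which proves the second claim in \eqref{eq:bias}. These bounds also show that, up to an error $o(\zeta(r))$, we may compute $\EE[f(x)-f(x_0)]$ from the linear term on $\Omega$, with the densities of $(t,u)$ and $(t',u')$ replaced by $1$. The term $\ip\bn{\bn'}$ then contributes zero, by the symmetry $u\mapsto-u$. What is left is
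\[
-r^2\,\EE|\bn|^2\;\EE[x_0f'(x_0);\Omega],\qquad\text{with}\quad\EE|\bn|^2=\frac{d\,\mathcal S}{4(d+2)} .
\]
For $d\ge3$, the factor $\EE[x_0f'(x_0);\Omega]$ tends to $2/(d-2)$ by \eqref{eq:ibp}. For $d=2$ it is asymptotic to $2\log(1/r)$. This proves \eqref{eq:bias}.

Since $P(B_r)\sim g(p)\nu_dr^d$, we have $R/r_n\to1$ in probability. Condition on a value of $R$ asymptotic to $r_n$, and use \eqref{eq:hoef}. By \eqref{eq:bias}, $\sigma_db=-k\zeta_n(\calB+o(1))$ and $\|\Lambda\|_2=o(\sqrt k\,r_n)=o(1+k\zeta_n)$. Moreover $\|\Gamma\|_2\to0$, and $W_0\to Q$ in law by (1). Both limits in (2) follow.

(3) Choose $r$ with $nP(B_r)=3k$. Then $\gamma^2\asymp\zeta_n$, and Theorem \ref{thm:main} gives the upper bound. For the lower bound we pass to a subsequence along which $k\zeta_n$ has a limit in $[0,\infty]$. If the limit is positive, (2) shows that $\Delta_{k,n}$ stays away from zero, because $\calB>0$.

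So let $k\zeta_n\to0$. Let $V$ have the law of $k(U_{k,n}-\beta_d)/\sigma_d$ given $R<r$. By \eqref{eq:bias}, $\EE V\le-ck\zeta_n$. Averaging \eqref{eq:f1} and \eqref{eq:f2} over $R$, we get for $|t|\le1$
\[
\EE e^{\ii tV}-\psi(t)=\ii t\,\EE V+O(\eta t^2),\qquad\EE e^{\ii tV}-\varphi_0(t)=O(\gamma+k\gamma^2).
\]
Use \eqref{eq:test} with $t_0=c|\EE V|/\eta$ for the first relation, and argue as in (1) for the second. This gives
\begin{equation}\label{eq:lower}
\dK(V,Q)\ge c\,(\EE V)^2/\eta,\qquad\dK(V,Q)\ge c/k-C(\gamma+k\gamma^2).
\end{equation}
If $k\gamma$ is below a small constant, the second bound is at least $c\eta$. Otherwise $\eta\le Ck\zeta_n$, and the first bound is at least $c\eta$. By \eqref{eq:R}, removing the conditioning changes the distance by $o(1/k)$.
\end{proof}

\begin{remark}\label{rem:sphere}
The dependence on $d$ in \eqref{eq:intro} is also of the right order. Let $d\ge5$, let $P$ be uniform on a round sphere of radius $1$ through $p$, and condition on $R=\delta\le1$. Then $\hX=Z\cos\alpha+\mathbf e\sin\alpha$, where $\mathbf e$ is the inner normal and $\sin\alpha=|X|/2$ is independent of $Z$. The density of $|X|$ increases on $(0,\delta)$, so $a=\EE\sin^2\alpha\asymp\delta^2$.

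On the one hand, $\EE s_0^{-3}\le C$, so \eqref{eq:taylor} and \eqref{eq:ibp} give $\EE f(x)-\beta_d\le-2a/(d-2)+C\delta^4$. On the other hand, $\EE f(x)\ge\EE x^2=(1-a)^2/d+a^2$, while $\beta_d\le1/(d-1)$ by \eqref{eq:beta}. Hence $|b|\ge ck\gamma^2$ both when $d\delta^2$ is small and when it is large. In these two regimes the first bound in \eqref{eq:lower}, applied to $V=W$, holds with absolute constants. It gives $\dK(W,Q)\asymp k\delta^2+kd\,\delta^4$ whenever this quantity lies between $1/k$ and a small absolute constant.
\end{remark}

\begin{proof}[\bf Proof of Corollary \ref{cor:gauss}]
We have $\log\psi(t)=\sum_\alpha\big(-\frac12\log(1-2\ii ta_\alpha)-\ii ta_\alpha\big)$. By Lemma \ref{lem:spec}(2),
\[
\log\psi(t/\sqrt2)=-\frac{t^2}2+\frac2{3d}(\ii t)^3+O\Big(\frac{|t|^3+t^4}{d^2}\Big).
\]
For $|t|\le d^{1/4}$ it follows that
\[
\psi(t/\sqrt2)=e^{-t^2/2}\Big(1+\frac2{3d}(\ii t)^3+O\Big(\frac{|t|^3+t^6}{d^2}\Big)\Big).
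\]
By \eqref{eq:psi}, the integral of $|\psi(t/\sqrt2)/t|$ over $|t|>d^{1/4}$ is $O(d^{-5/2})$. Fourier inversion gives the expansion. The second statement follows from Theorem \ref{thm:main}.
\end{proof}

\section{The dimension estimator}\label{sec:4}

The basic estimator of \cite{DQV} is the integer $\widehat d\ge1$ for which $\beta_{\widehat d}$, given by \eqref{eq:beta}, is closest to $U_{k,n}$. The error bound obtained there has the form $2\exp(-ck/d^2)$, for $k$ of order $\log n$ and $n$ large. The following result shows that the correct scale is $k\asymp d$.

\begin{proposition}[\bf Probability of error]\label{prop:est}
In the setting of Theorem \ref{thm:main}, the following hold.
\begin{enumerate}
\item $\PP(\widehat d\ne d)=2\Phi\big(-k/(4d)\big)+O(k^{-1}+d^{-1}+k\gamma^2)$.
\item If $\gamma^2\le c/d$ for a small absolute constant $c$, then $\PP(\widehat d\ne d)\le Ce^{-ck/d}$.
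\end{enumerate}
In particular, if $k,d\to\infty$ and $k\gamma^2\to0$, then $\PP(\widehat d\ne d)\to0$ if and only if $k/d\to\infty$.
\end{proposition}

\begin{proof}
By \eqref{eq:beta}, $\beta_d-\beta_{d+1}=2\sum_{j\ge0}(-1)^j(d+j)^{-2}$. By convexity, this lies between $d^{-2}$ and $d^{-2}+2d^{-3}$.

(1) Apart from ties, $\widehat d=d$ exactly when $U_{k,n}-\beta_d$ lies between $(\beta_{d+1}-\beta_d)/2$ and $(\beta_{d-1}-\beta_d)/2$. After multiplication by $k/(\sqrt2\sigma_d)$, these endpoints become $\pm\frac k{4d}(1+O(1/d))$. Apply Corollary \ref{cor:gauss}.

(2) We may assume $k\ge d$ and, by \eqref{eq:R}, condition on $R=s<r$. By Lemma \ref{lem:stab}(2), the bias is at most $1/(4d^2)$. Let $h_1,h_2$ be the Hoeffding components of $h$ under the law of $\hX$. An error requires one of the averages
\[
\frac2k\sum_ih_1(\hX_i),\qquad\binom k2^{-1}\sum_{i<j}h_2(\hX_i,\hX_j)
\]
to be at least $1/(8d^2)$ in absolute value.

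For every unit vector $v$ we have $h(v,\hX)\le C(\ip vZ^2+\delta^2)$, so $\|h(v,\hX)\|_2\le C/d$. Hence $|h_1|\le C/d$ and $S:=\sup_v\|h_2(v,\hX)\|_2\le C/d$. Also $\EE h_1^2=\sigma_d^2\,\EE D_1^2\le Cd^{-3}$. Bernstein's inequality bounds the probability for the first average by $2e^{-ck/d}$.

For the second we use the inequality of Gin\'e, Lata{\l}a and Zinn \cite[Section 3]{GLZ}, with decoupling \cite{dlPMS}. For a symmetric kernel $h_2$ that is centered in each variable and bounded by an absolute constant, it implies
\[
\PP\Big(\Big|\sum_{i<j}h_2(\hX_i,\hX_j)\Big|\ge x\Big)\le C\exp\Big(-c\min\Big\{\frac{x^2}{k^2S^2},\ \frac x{kS},\ \Big(\frac{x^2}{kS^2}\Big)^{1/3},\ x^{1/2}\Big\}\Big).
\]
For $x=\binom k2/(8d^2)$, the minimum is at least $ck/d$.
\end{proof}

\end{document}
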